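\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts}
\numberwithin{equation}{section}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}
\title{Quasi-classical $\dbar$-method: Global solutions of generating
equations for dispersionless hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quasi-classical $\dbar$-problem with positive data yields solutions of the
generating equations of the dispersionless Kadomtsev-Petviashvili (KP)
hierarchy for all real values of all times. Every finite jet of a real formal
$\tau$-function is realized by such a solution. For complex times the opposite
holds: in the dispersionless KP and two-dimensional Toda lattice (2DTL)
hierarchies, $\log\tau$ is entire in the first time only if it is quadratic.
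\end{abstract}

\section{Introduction}

Dispersionless hierarchies are a well-developed chapter of the theory of
integrable systems, with applications ranging from topological field theory to
conformal maps (see e.g.\ \cite{Kr,TT,MWZ}). Their $\tau$-functions are
characterized by dispersionless Hirota equations, which are now known for a
wide range of hierarchies \cite{CK,Teo,SZ}.

Bogdanov, Konopelchenko and Mart\'{\i}nez Alonso \cite{BKM} obtained the
$\tau$-function, the Hirota equations and generating equations for the
Hamilton-Jacobi function $S$ from the quasi-classical $\dbar$-problem of
\cite{KMR}. Later $\log\tau$ was identified with the action of this problem
\cite{BK1}. These derivations apply at those times for which the problem and
its linearization are uniquely solvable, and the same is true of the
Riemann-Hilbert method \cite{MS1,MS2}. The restriction is a serious one.
Manakov and Santini found that localized solutions of the dispersionless KP
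(dKP) equation generically break, however small they are \cite{MS1} (see also
\cite{GKE}). We know of no non-quadratic solution of the whole dKP hierarchy
that has been shown to exist for all values of all times.

In this paper we study the generating equations of \cite{BKM} globally.
Write $F=\log\tau$ and give the monomial $t_{n_1}\cdots t_{n_r}$ the weight
$n_1+\dots+n_r$. We prove two statements.
\begin{enumerate}
\item For every real formal solution $F^0$ of the dKP hierarchy and every $W$
there is a solution $F$, real-analytic on all of $\R^N$ for every $N$, with the
same Taylor coefficients of weight $\le W$ as $F^0$. The generating equation
for $S$ is then solvable for all real times too.
\item A holomorphic solution $F$ of the dKP or dispersionless 2DTL (d2DTL)
hierarchy that is entire in the single variable $t_1$ is a polynomial of degree
at most two.
\end{enumerate}
So no finite set of Taylor coefficients forces a singularity at real times,
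while every non-quadratic solution fails to extend to all complex times.

Our construction uses two known ingredients. Logarithmic (waterbag) Lax
functions were derived from a $\dbar$-problem in the plane of $p$ in
\cite{BK2}. Riemann-Hilbert problems whose jump is a function of a polynomial
invariant were solved in \cite[Section 3.3]{MS2}, for rapidly decreasing jumps
that lead to breaking waves. The new points are a positivity condition that
excludes breaking, the passage to infinitely many times, and the realization of
arbitrary jets.

\section{Quasi-classical $\dbar$-method with positive data}

We write $\partial_n=\partial/\partial t_n$, $F_{mn}=\partial_m\partial_nF$ and
$D(z)=\sum_{n\ge1}n^{-1}z^{-n}\partial_n$. The generating equations of the dKP
hierarchy are \cite{BKM}
\begin{gather}
\partial_1S-p(z_1)+z_1e^{-D(z_1)S}=0,\label{GS}\\
p(z_1)-p(z_2)=(z_1-z_2)e^{D(z_1)D(z_2)F},\qquad p(z)=z-D(z)\partial_1F .
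\label{GF}
\end{gather}
As usual, they are identities of formal series in $z_1^{-1},z_2^{-1}$.

The Grunsky coefficients and Faber polynomials of a series $p(z)=z+O(1/z)$ are
defined by (see \cite{Teo})
\begin{equation}
\log\frac{p(z)-p(\zeta)}{z-\zeta}=\sum_{m,n\ge1}\frac{G_{mn}}{mn\,z^m\zeta^n},
\qquad
\log\frac{p(\zeta)-q}{\zeta}=-\sum_{n\ge1}\frac{\Omega_n(q)}{n\,\zeta^n}.
\label{Gr}
\end{equation}
The polynomial $\Omega_n$ is monic of degree $n$, $\Omega_1(q)=q$, and
\begin{equation}
\Omega_n(p(z))=z^n-\sum_{m\ge1}\frac{G_{mn}}{m\,z^m}.\label{Fab}
\end{equation}
Each $G_{mn}$ is a polynomial in the $G_{1k}$, homogeneous of weight $m+n$ if
$G_{1k}$ has weight $k+1$. Equations (\ref{GS}), (\ref{GF}) are equivalent to
\begin{equation}
\partial_nS=\Omega_n(\partial_1S),\qquad F_{mn}=G_{mn}.\label{GE}
\end{equation}

Instead of a Beltrami equation on a fixed disk of the $z$-plane, we pose the
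$\dbar$-problem in the $p$-plane. Its data are points $w_1,\dots,w_s$ with
$\im w_\alpha>0$ and numbers $\sigma_\alpha>0$. Let
$$
M(p)=c_dp^d+c_{d-1}p^{d-1}+\dots+c_0,\qquad d\ge2,
$$
be a real polynomial with fixed $c_d>0$. Since $M$ does not take the values
$w_\alpha,\bar w_\alpha$ on the real axis,
\begin{equation}
(M-w_\alpha)(M-\bar w_\alpha)=c_d^2\,Q_\alpha^+Q_\alpha^-,\label{fact}
\end{equation}
where $Q_\alpha^\pm$ are conjugate monic polynomials of degree $d$ with zeros
in the upper and lower half-plane respectively. Being coprime, they depend
analytically on $c=(c_0,\dots,c_{d-1})$. The problem is
$$
\frac{\partial L'}{\partial\bar p}=-\pi i\sum_\alpha\sigma_\alpha
\sum_{M(\rho)\in\{w_\alpha,\bar w_\alpha\}}\sgn(\im\rho)\,\delta(p-\rho),
\qquad L'(\infty)=1,
$$
where the prime is $d/dp$ and roots are counted with multiplicity. Its solution
is
\begin{equation}
L(p)=p+i\sum_\alpha\sigma_\alpha\log\frac{Q_\alpha^-(p)}{Q_\alpha^+(p)}
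=p-\sum_{k\ge1}\frac{a_k}{k\,p^k},\label{L}
\end{equation}
with real coefficients
\begin{equation}
a_k=-i\sum_\alpha\sigma_\alpha\Big(\sum_{Q_\alpha^+(\rho)=0}\rho^k
-\sum_{Q_\alpha^-(\rho)=0}\rho^k\Big).\label{ak}
\end{equation}
Let $p(z)$ be the inverse of $z=L(p)$ near infinity.

We also need the function
\begin{equation}
Z=L+i\sum_\alpha\sigma_\alpha\log\frac{(M-w_\alpha)(M-\bar w_\alpha)}{c_d^2}
=p+2i\sum_\alpha\sigma_\alpha\log Q_\alpha^-(p).\label{Z}
\end{equation}
It is holomorphic in the closed upper half-plane. On the real axis $\im Z$ is a
function of $M$, as in \cite{MS2}, but here this function is a logarithmic
potential of positive charges. This gives the basic inequality
\begin{equation}
\re Z'(p)=1+2\sum_\alpha\sigma_\alpha\sum_{Q_\alpha^-(\rho)=0}
\frac{\im(p-\rho)}{|p-\rho|^2}>1,\qquad \im p\ge0 .\label{pos}
\end{equation}

For a real variation $\delta c$ put $J=L'\,\delta M-M'\,\delta L$. This
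rational function has two properties.

1. \emph{$J$ is a real polynomial, and $J=\delta M+O(p^{d-2})$.}
Indeed, $Z-L$ is a function of $M$, so $J=Z'\delta M-M'\delta Z$. Hence $J$ has
no poles with $\im p\ge0$, and by reality it has no finite poles at all. The
asymptotics follows from $L'=1+O(p^{-2})$, $\delta L=O(p^{-1})$.

2. \emph{If $J=0$, then $\delta M=0$.}
Indeed, property 1 gives $\deg\delta M\le d-2$, so $\delta M/M'$ vanishes at
infinity. By (\ref{pos}), $\delta M/M'=\delta Z/Z'$ has no poles with
$\im p\ge0$. Being real, it has no poles at all, and so it is zero.

Define the times by the expansion
\begin{equation}
M(p(z))=c_dz^d+\sum_{n=1}^dnt_nz^{n-1}+\frac{t_0}{z}
+\sum_{m\ge1}\frac{v_m}{z^{m+1}},\label{times}
\end{equation}
and let $T_d:\R^d\to\R^d$ be the map $c\mapsto(t_1,\dots,t_d)$. The variation
of the left-hand side at fixed $z$ is $J/L'=J(p(z))\,dp/dz$. By property 1 we
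can expand $J$ in $\Omega_1',\dots,\Omega_d'$. Comparing coefficients with the
help of (\ref{Fab}), we get $\delta t_0=0$ and
\begin{equation}
J=\sum_{n=1}^d\Omega_n'\,\delta t_n,\qquad
\delta v_m=\sum_{n=1}^dG_{mn}\,\delta t_n .\label{dv}
\end{equation}
By property 2, the differential of $T_d$ is invertible everywhere.

The map $T_d$ is also proper. Let $r=\max_j|c_j|^{1/(d-j)}$ be large. The zeros
of $Q_\alpha^\pm$ are $O(r)$, so $a_k=O(r^k)$. Give $c_j$ the weight $d-j$ and
$a_k$ the weight $k+1$. Then $nt_n-c_{n-1}$ is a polynomial of weight $d-n+1$,
and each of its terms contains some $a_k$. Hence
$$
nt_n=c_{n-1}+O(r^{d-n}).
$$
For some $n$ we have $|c_{n-1}|=r^{d-n+1}$, so $|t|\to\infty$ as $r\to\infty$.
A proper local diffeomorphism of $\R^d$ is a covering. Therefore $T_d$ is a
real-analytic diffeomorphism of $\R^d$ onto itself.

Now all $G_{mn}$ are real-analytic functions of $t\in\R^d$, and (\ref{dv})
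gives
\begin{equation}
\partial_kG_{mn}=\partial_nG_{mk},\qquad k,n\le d,\quad m\ge1.\label{closed}
\end{equation}
Continue $L$ along the real axis from $+\infty$. There $L'=\re Z'>1$, so $L$ is
a diffeomorphism of $\R$. Its inverse $q(z;t)$ is real-analytic on
$\R\times\R^d$ and equals $p(z)$ for large $z>0$. For such $z$, (\ref{Fab}) and
(\ref{closed}) imply
\begin{equation}
\partial_k\big[\Omega_n(q)\big]=\partial_n\big[\Omega_k(q)\big],\qquad k,n\le d,
\label{closedS}
\end{equation}
and by analyticity this holds for all real $z$.

Thus, \emph{for any positive data there are real-analytic functions $F$ on
$\R^d$ and $S$ on $\R\times\R^d$ with $F_{mn}=G_{mn}$ and
$\partial_nS=\Omega_n(q)$ for $m,n\le d$.} For example, if $d=3$ and $c_3=1$,
the equations
$$
t_1=c_0+2c_2a_1+\tfrac32a_2,\qquad 2t_2=c_1+3a_1,\qquad 3t_3=c_2
$$
have exactly one real solution for each $t\in\R^3$, and $u=F_{11}=-a_1$ is an
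algebraic solution of the dKP equation without real singularities.

\section{dKP hierarchy: real times}

Let $\R^\infty=\bigcup_N\R^N$. We call a solution $F$ of (\ref{GF}) on
$\R^\infty$ \emph{global} if it is real-analytic on each $\R^N$. We also
require a solution $S(z;t)$ of (\ref{GS}), smooth on each $\R\times\R^N$, such
that $z\mapsto\partial_1S$ is a diffeomorphism of $\R$ for every $t$. The
\emph{$W$-jet} of $F$ is the set of its derivatives at $t=0$ of order $\ge2$
and weight $\le W$.

We first obtain global solutions by letting $d$ grow. Take a real polynomial
$B_{d_0}$ of degree $d_0\ge3$ with leading coefficient $b_{d_0}>0$. Put
$B_{d+1}=B_d+b_{d+1}z^{d+1}$, with $b_{d+1}>0$ to be chosen. By \emph{level
$d$} we mean the solution of Section 2 with $c_d=b_d$, and with the origin of
times shifted so that the polynomial part of $M(p(z))$ is
$$
B_d(z)+\sum_{n=1}^dnt_nz^{n-1}.
$$
At level $d+1$ we have
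\begin{equation}
c_d=b_d+(d+1)t_{d+1}.\label{top}
\end{equation}
The points $w_\alpha$ are fixed, and $\sigma$ runs over a compact set
$\mathcal P\subset(0,\infty)^s$. All estimates and choices below are uniform in
$\sigma\in\mathcal P$, and all objects depend continuously on $\sigma$.

To keep analyticity in the limit we complexify. Let $\mathcal M_d$ be the set
of complex polynomials $M$ of degree $d$ with leading coefficient $b_d$, taken
together with factorizations (\ref{fact}) into coprime monic $Q_\alpha^\pm$ of
degree $d$. It is a complex manifold with local coordinates $c$, on which
$a_k$, $T_d$ and $G_{mn}$ are holomorphic. The real polynomials with their
half-plane factorizations will be called its real points.

Let $M$ lie in a relatively compact part of $\mathcal M_d$, and let
$b=b_{d+1}$ be small. For bounded $w$ the equation $M+bp^{d+1}=w$ has $d$ roots
close to those of $M=w$, and one far root $\rho(w)=-b_d/b+O(1)$. The derivative
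of $M+bp^{d+1}$ at the far root is $-b_d\rho^{d-1}(1+O(b))$, so
\begin{equation}
\frac{d\rho}{dw}=(-1)^d\,\frac{b^{d-1}}{b_d^{\,d}}\,(1+O(b)).\label{far}
\end{equation}
Distribute the near roots between $Q_\alpha^+$ and $Q_\alpha^-$ as before. Give
$\rho(w_\alpha)$ to $Q_\alpha^+$ if $d$ is even and to $Q_\alpha^-$ if $d$ is
odd, and give $\rho(\bar w_\alpha)$ to the other factor. This defines a
holomorphic map $\iota_b$ into $\mathcal M_{d+1}$. By (\ref{far}), it takes
real points to real points.

Again by (\ref{far}), the far roots contribute $O(b^{d-k})$ to (\ref{ak}).
Hence $a_k\circ\iota_b\to a_k$ for $k\le d-1$, and $a_d\circ\iota_b$ stays
bounded. The times $t_1,\dots,t_d$ of level $d+1$ involve only $a_1,\dots,a_d$,
and $a_d$ enters only through the term $bp^{d+1}$. The coefficient $G_{mn}$
involves only the $a_k$ with $k<m+n$. Therefore, as $b\to0$,
\begin{equation}
(t_1,\dots,t_d)\circ\iota_b\to T_d,\qquad
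G_{mn}\circ\iota_b\to G_{mn}\quad(m+n\le d),\label{conv}
\end{equation}
uniformly on compact sets and hence with all derivatives. For real points the
far roots lie far to the left and contribute $O(b^d)$ to $L(p)$ at bounded $p$.
So $L\circ\iota_b\to L$ with all derivatives on compact sets of real $(p,c)$.

Put $K_j=[-j,j]^j$. We claim that there are compact convex neighbourhoods
$V_j\subset\C^j$ of $K_j$, $j\ge d_0$, with the following property. For every
$d\ge j$ the map $t\mapsto T_d^{-1}(t,0,\dots,0)$ extends from $K_j$ to a
holomorphic map $y$ from a neighbourhood of $V_j$ to $\mathcal M_d$, along
which $dT_d$ is invertible.

For $d=j$ this holds with small enough $V_j$, because $T_j^{-1}$ is
real-analytic. Suppose it holds at level $d$ for all $j\le d$. By (\ref{conv})
and the implicit function theorem, for small $b$ the equation
$$
(t_1,\dots,t_d)(\iota_b\tilde y)=(t,0,\dots,0)
$$
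has a unique solution $\tilde y(t)$ close to $y(t)$. It is holomorphic near
$V_j$, its Jacobian is nonzero, and $\tilde y\to y$ uniformly as $b\to0$. By
(\ref{top}), $t_{d+1}=0$ at $\iota_b\tilde y$ and $dT_{d+1}$ is invertible
there. For real $t$ the point $\tilde y(t)$ is real by uniqueness. Since
$T_{d+1}$ is injective on real points, $\iota_b\tilde y$ is the required
extension at level $d+1$.

Given $\varepsilon>0$, we can therefore choose the $b_{d+1}$ successively so
small that the claim holds and, at $t_{d+1}=0$,
\begin{gather*}
\sup_{V_j}\big|G_{mn}^{(d+1)}-G_{mn}^{(d)}\big|\le\varepsilon2^{-d}
\qquad(d_0\le j\le d,\ m+n\le d),\\
\big\|L^{(d+1)}-L^{(d)}\big\|_{C^d([-d,d]\times K_d)}\le2^{-d}.
\end{gather*}
Here the superscript is the level. Then each $G_{mn}^{(d)}$ converges uniformly
on each $V_j$, and the limit $G_{mn}$ is real-analytic on every $\R^N$. The
functions $L^{(d)}$ converge with all derivatives on compact sets, and the
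limit satisfies $L'\ge1$. So it is a diffeomorphism of $\R$, and the inverses
$q^{(d)}$ converge in the same way to its inverse $q$. The polynomial relations
among the $G_{mn}$, and the identities (\ref{closed}), (\ref{closedS}), pass to
the limit for all indices. Hence
$$
F=\int_0^1(1-\theta)\sum_{m,n}G_{mn}(\theta t)\,t_mt_n\,d\theta,\qquad
S=\int_0^1\sum_nt_n\,\Omega_n\big(q(z;\theta t);\theta t\big)\,d\theta
$$
satisfy (\ref{GE}).

Thus, by the Cauchy estimates on $V_{d_0}$, \emph{there is a family of global
solutions, $\sigma\in\mathcal P$, whose $d_0$-jets are continuous in $\sigma$
and uniformly as close as we wish to those of level $d_0$.}

We turn to the realization of a given jet. Two symmetries will be used. The
first is the scaling
$$
F\mapsto\mu^{-2}F(\mu t),\qquad S\mapsto\mu^{-1}S(z;\mu t),\qquad\mu>0.
$$
The second is the change of local parameter by a real formal series
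$g(z)=z+O(1/z)$. Let $G^g_{mn}$, $\Omega^g_n$ be its Grunsky coefficients and
Faber polynomials, and define a triangular bijection $A$ of $\R^\infty$ by
$\sum t_n\Omega_n^g(x)=\sum_{k\ge1}(At)_kx^k+\mathrm{const}$. Put
$$
F^g(t)=F(At)+\tfrac12\sum G^g_{mn}t_mt_n,\qquad
S^g(z;t)=S(z;At)+\sum t_n\Omega_n^g(0).
$$
By (\ref{Gr}), $D(z)$ acts on a function of $At$ as $D(g(z))$. It follows that
$F^g,S^g$ satisfy (\ref{GS}), (\ref{GF}) with the series $p(g(z);At)$. Both
symmetries are invertible, preserve global solutions and act on $W$-jets.

Taking $g$ inverse to $p(\,\cdot\,;0)$ gives the \emph{normalized} solution
$\tilde F$, whose Hessian vanishes at $t=0$. Put
$$
\gamma_{jn}=\partial_1^j\tilde F_{1n}(0),\qquad j,n\ge1,\quad j+n+1\le W .
$$
These numbers are polynomials in the $W$-jet of $F$, equal to
$\partial_1^jF_{1n}(0)$ up to terms of degree at least two. They determine the
$W$-jet of $\tilde F$ (cf.\ \cite{NZ}). Indeed, the equations $F_{mn}=G_{mn}$
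express a derivative with at least two indices different from $1$ through
derivatives with fewer such indices and no greater weight. The scaling
multiplies $\gamma_{jn}$ by $\mu^j$. So it suffices to show that the vectors
$\gamma$ of global solutions fill a neighbourhood of zero.

Let $d_0=W\ge3$. Choose $B=B_{d_0}$ with $W-1$ simple real critical points
$p_i$ and distinct critical values $r_i$. For $\im w>0$ define the holomorphic
functions
$$
h_n(w)=\sum_{B(\rho)=w}\sgn(\im\rho)\,\rho^n .
$$
Near $\sigma=0$, $t=0$, the solution of level $d_0$ is analytic in
$(\sigma,t)$. On the $t_1$-axis $M=B+t_1+O(|\sigma|)$, so by (\ref{L}) and
(\ref{ak})
$$
G_{1n}=-a_n+O(|\sigma|^2)
=-2\sum_\alpha\sigma_\alpha\im h_n(w_\alpha-t_1)+O(|\sigma|^2).
$$
Hence at this level
\begin{equation}
\gamma=\Lambda\sigma+O(|\sigma|^2),\qquad
(\Lambda\sigma)_{jn}=2(-1)^{j+1}\sum_\alpha\sigma_\alpha\im h_n^{(j)}(w_\alpha).
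\label{lin}
\end{equation}

We claim that the convex cone generated by the vectors
$\big(\im h_n^{(j)}(w)\big)_{j,n}$, $\im w>0$, is the whole space. Otherwise
there are real $\ell_{jn}$, not all zero, such that
\begin{equation}
\sum_{j,n}\ell_{jn}\im h_n^{(j)}(w)\ge0\qquad\text{for }\im w>0.\label{sep}
\end{equation}
Let $k$ be the largest $j$ that occurs, and put $f(p)=\sum_n\ell_{kn}p^n$. Then
$f\ne0$, $f(0)=0$ and $\deg f\le W-2$.

Let $w=r_i+\eta e^{i\psi}$, with $0<\psi<\pi$ and $\eta\to+0$. Two roots of
$B=w$ are
$$
p_i\pm\kappa_i\theta_i(w-r_i)^{1/2}+\dots,\qquad\kappa_i>0,
$$
where $\theta_i=1$ at a minimum of $B$ and $\theta_i=\sqrt{-1}$ at a maximum.
The upper sign gives the root in the upper half-plane. The other roots are
holomorphic at $r_i$. So the left-hand side of (\ref{sep}) equals
$$
2\kappa_iC_k\,f'(p_i)\,\im\!\big(\theta_ie^{i(1/2-k)\psi}\big)\,\eta^{1/2-k}
+o(\eta^{1/2-k}),
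$$
where $C_k=\tfrac12\big(\tfrac12-1\big)\cdots\big(\tfrac32-k\big)\ne0$.

If $k\ge2$, the imaginary part takes both signs as $\psi$ varies, so
$f'(p_i)=0$ for all $i$. If $k=1$, it is negative at minima and positive at
maxima, so $f'(p_i)/B''(p_i)\le0$ for all $i$. These numbers are the residues
of $f'/B'=O(p^{-2})$ and add up to zero. Again $f'(p_i)=0$ for all $i$. In both
cases $f'$ has $W-1$ zeros, so $f=0$. This contradiction proves the claim.

We can therefore choose finitely many $w_\alpha$ such that $\Lambda$ maps the
nonnegative orthant onto the whole space. Write $-\Lambda(1,\dots,1)$ as the
image of a nonnegative vector. Adding $(1,\dots,1)$ to that vector gives
$\sigma^*$ with positive components and $\Lambda\sigma^*=0$. Let $\Lambda^+$ be
a right inverse of $\Lambda$, and put
$$
\sigma(\xi)=\lambda(\sigma^*+\Lambda^+\xi),\qquad|\xi|\le\nu,
$$
with $\nu$ so small that all components are positive. By (\ref{lin}), we can
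fix $\lambda>0$ such that $|\gamma/\lambda-\xi|\le\nu/4$ at level $d_0$.

Now take $\mathcal P=\{\sigma(\xi)\}$ and pass to global solutions, with
$\varepsilon$ so small that $|\gamma/\lambda-\xi|\le\nu/2$ for them. The map
$\xi\mapsto\gamma/\lambda$ is continuous. By Brouwer's fixed point theorem, its
image contains the ball of radius $\nu/2$ about zero. It remains to undo the
scaling and the normalization, and to add an affine function, which does not
affect (\ref{GF}).

Thus, \emph{for every real formal solution $F^0$ of the dKP hierarchy and every
$W$ there is a global solution with the same Taylor coefficients of weight
$\le W$.} The series $p(z)$ converges near infinity at each finite level. For
the limit solution we do not claim convergence, and (\ref{GS}), (\ref{GF}) hold
coefficient by coefficient.

\section{dKP hierarchy: complex times}

Let $F$ be a solution of (\ref{GF}) whose restriction to each $\C^N$ is
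holomorphic in $\C\times U_N$. Here $t_1\in\C$, and $U_N$ is an arbitrarily
small polydisk about zero in the variables $t_2,\dots,t_N$.

The lowest equation in (\ref{GF}) is $F_{22}=\frac43F_{13}-2F_{11}^2$. For
$u=F_{11}$ it gives the dKP equation
\begin{equation}
\partial_1^2(u^2)=\tfrac23\,\partial_1\partial_3u-\tfrac12\,\partial_2^2u .
\label{dKP}
\end{equation}
Solutions of (\ref{dKP}) polynomial in $t_1$ have degree at most two (see
\cite{Xu}). We show that this remains true for solutions entire in $t_1$, using
an iteration of Keller-Osserman type.

Fix $t_4,\dots,t_N$ and integrate (\ref{dKP}) twice:
$$
u^2=\beta_0+\beta_1t_1+\int_0^{t_1}\Big(\tfrac23\,\partial_3u(x)
-\tfrac12(t_1-x)\,\partial_2^2u(x)\Big)dx ,
$$
where $\beta_0,\beta_1$ are holomorphic in $t_2,t_3$. Take $R_0\le1$ such that
the closed bidisk $|t_2|,|t_3|\le R_0$ lies in the domain. For $r\ge1$ and
$R\le R_0$ put
$$
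m(R)=\max\Big\{1,\ r^{-2}\max_{|t_1|\le r,\ |t_2|,|t_3|\le R}|u|\Big\}.
$$
The Cauchy estimates in $t_2,t_3$ give
$$
m(R)^2\le C(R'-R)^{-2}\,m(R'),\qquad R<R'\le R_0,
$$
with $C$ independent of $r$. For the radii $R^{(k)}=R_0(1-2^{-k-1})$ this reads
$m(R^{(k)})\le C'2^k\,m(R^{(k+1)})^{1/2}$. Since $m(R_0)$ is finite, iteration
yields
$$
m(R_0/2)\le\prod_{k\ge0}(C'2^k)^{2^{-k}}<\infty .
$$
The bound does not depend on $r$. So $u=O(|t_1|^2)$, and $\partial_1^3u=0$. By
the identity theorem, $\partial_1^5F=0$ on every $\C\times U_N$.

Now write (\ref{GF}) as
$$
e^E=P,\qquad E=D(z_1)D(z_2)F,\qquad P=\frac{p(z_1)-p(z_2)}{z_1-z_2}.
$$
Both $E$ and $P$ are polynomials in $t_1$ over the integral domain of formal
series in $z_1^{-1},z_2^{-1},t_2,t_3,\dots$. Moreover, $P\ne0$ and
\begin{equation}
P\,\partial_1E=\partial_1P.\label{deg}
\end{equation}
If $\partial_1E\ne0$, the left-hand side has degree at least $\deg P$, which is
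impossible. So $\partial_1F_{mn}=0$ for all $m,n$. This says that all $F_{1n}$
are constant, and then all $F_{mn}$ are constant by (\ref{GF}).

Thus, \emph{a holomorphic solution of the dKP hierarchy that is entire in $t_1$
is a polynomial of degree at most two.} In particular, a holomorphic family of
solutions of the $\dbar$-problem of \cite{BKM} cannot exist for all complex
$t_1$ unless $F$ is quadratic. The higher flows are needed for this conclusion,
since (\ref{dKP}) alone has the entire solution $u=t_1-2t_2^2$. The result
contrasts with the dispersive case, where local holomorphic solutions of
KdV-type equations continue meromorphically to the whole $t_1$-plane
\cite{Dom}.

\section{2DTL hierarchy}

The d2DTL hierarchy has independent complex times $t_0,t_n,\bar t_n$. Let
$\bar D$ be the operator $D$ in the times $\bar t_n$. We use the Hirota
equations in the standard normalization \cite{MWZ}:
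\begin{gather}
(z_1-z_2)e^{D(z_1)D(z_2)F}=z_1e^{-\partial_0D(z_1)F}-z_2e^{-\partial_0D(z_2)F},
\label{T1}\\
1-e^{-D(z)\bar D(\zeta)F}=\frac1{z\zeta}\,
e^{\partial_0(\partial_0+D(z)+\bar D(\zeta))F},\label{T2}
\end{gather}
together with (\ref{T1}) for $\bar D$. They express every second derivative of
$F$ through the derivatives $F_{0a}$, where $a$ runs over all the times.
Letting $z_2\to\infty$ in (\ref{T1}) and $z\to\infty$ in (\ref{T2}), we get
\begin{equation}
ze^{-\partial_0D(z)F}=z-D(z)\partial_1F-F_{01},\qquad
e^{\partial_0(\partial_0+\bar D(\zeta))F}=\zeta\,\bar D(\zeta)\partial_1F .
\label{T3}
\end{equation}
The first of these relations turns (\ref{T1}) into (\ref{GF}).

Suppose that $F$ is entire in $t_1$ and holomorphic near zero in each finite
set of the other times. Section 4, with $t_0$ and $\bar t_n$ as parameters,
gives $\partial_1^5F=0$. Each relation in (\ref{T3}) then equates the
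exponential of a polynomial in $t_1$ to a polynomial in $t_1$. The argument
based on (\ref{deg}) shows that all $F_{0a}$ are independent of $t_1$. Hence so
are all second derivatives, which means that all $F_{1a}$ are constant. By
(\ref{T3}) all $F_{0a}$ are constant, and therefore so is the whole Hessian.

Thus, \emph{a holomorphic solution of the d2DTL hierarchy that is entire in
$t_1$ is a polynomial of degree at most two.} By symmetry the same holds for
$\bar t_1$. We have not obtained an analogue of Section 3 for this hierarchy,
and the existence of non-quadratic d2DTL solutions for all real times is left
open.

\end{document}
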